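\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sC}{\mathsf C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{b^{\mathrm s}}
\newcommand{\bu}{b^{\mathrm u}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Infinitely many free boundary components]{Infinitely many free boundary components \\ in the anisotropic Signorini problem}
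\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lewy, the contact set of the planar Signorini problem with analytic data is locally a finite union of intervals. We show that this finiteness fails in three-dimensional elasticity. For every material outside a proper analytic subset of the space of elasticity tensors, we construct a solution with flat obstacle whose free boundary has infinitely many components, accumulating at a point of odd frequency. The same happens for scalar equations arbitrarily close to the Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Signorini asked for the equilibrium of an elastic body pressed, without friction, against a rigid support \cite{Sig59}. Fichera proved the existence of solutions for general linearly elastic materials \cite{Fic64}, and their regularity was later studied in \cite{Kin81,And16,RS21}. The main unknown is the region where the body touches the support. Most of what is known about its shape concerns the scalar model for the Laplacian; see \cite{AC04,ACS08,GP09,FS18,FRS20,SY23,FS24,Fer26} and the survey \cite{Fer22}.

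\subsection{The Signorini problem}
Points of $\R^3$ are written $(x,y)\in\R^2\times\R$, and $B_r$ is a disc in $\R^2$. An \emph{elasticity tensor} $\sC$ is a symmetric, positive definite linear map on the symmetric $3\times3$ matrices. The stress of a displacement $U$ is $\sigma=\frac12\sC(\nabla U+\nabla U^T)$. We say that $U\in H^2_{\rm loc}(\{y\ge0\};\R^3)$ solves the Signorini problem (with flat obstacle) if
\begin{equation}\label{eq:signorini}
\left\{
\begin{array}{rcll}
 \operatorname{div}\sigma&=&0&\quad\text{in }\{y>0\},\\
 \sigma_{13}=\sigma_{23}&=&0&\quad\text{on }\{y=0\},\\
 \min\{U_3,-\sigma_{33}\}&=&0&\quad\text{on }\{y=0\}.
\end{array}
\right.
\end{equation}
The \emph{contact set} is $\{x:U_3(x,0)=0\}$, and the \emph{free boundary} $\Gamma(U)$ is its boundary in $\R^2$.

The problem can be written on the plane $\{y=0\}$ alone. By a \emph{contact symbol} we mean a function $a:\R^2\setminus\{0\}\to(0,\infty)$ that is even, $1$-homogeneous, real analytic, and algebraic. Let $L$ be the operator defined by $\widehat{Lu}=a\hat u$, and consider
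\begin{equation}\label{eq:nonlocal}
 \min\{u,\;Lu+f\}=0\quad\text{in }\R^2.
\end{equation}
Each tensor $\sC$ has a contact symbol $a_\sC$. If $f$ is a polynomial, a compactly supported solution of \eqref{eq:nonlocal} with $a=a_\sC$ extends to a solution of \eqref{eq:signorini}, with $U_3=u$ and $-\sigma_{33}=Lu+f$ on $\{y=0\}$ (Lemma~\ref{lem:elastic}). For isotropic materials $a_\sC$ is a multiple of $|\xi|$, so that one recovers the scalar model \cite{RS21}.

\subsection{The free boundary}
The current picture depends on the operator.
\begin{itemize}
\item For the Laplacian, Almgren's formula assigns a frequency to each free boundary point \cite{ACS08}. The free boundary is rectifiable, with locally finite measure \cite{FS18}. At contact points of odd frequency the blow-up is unique \cite{FRS20} and is approached at a H\"older rate \cite{SY23}. Fern\'andez-Real has recently shown that such points can lie on the free boundary \cite{Fer26}; his example has frequency $3$.
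\item If $L$ has a positive kernel, solutions are $C^{1,1/2}$ and the free boundary is $C^{1,\alpha}$ near regular points \cite{CRS17,FRS23}. Understanding the remaining, degenerate, points is one of the open problems in \cite[Chapter~4]{FR24}.
\item For a general elastic material, neither a frequency formula nor a comparison principle is available.
\end{itemize}

None of these results says whether the contact set has finitely many pieces. With $C^\infty$ obstacles it need not \cite{Sch77,FR21}. With analytic data, and in two dimensions, finiteness is the rule. It was proved by Lewy for the scalar Signorini problem \cite{Lew68,Lew72}, and there are related theorems for the classical obstacle problem \cite{Sak93} and for the two-phase Bernoulli problem \cite{FSV26}. Their proofs use holomorphic functions.

This raises the question of whether analytic data force locally finite topology in the physical dimension. We show here that, for almost all materials, the answer is no. We are not aware of an earlier example of this kind for a Signorini problem or a second order obstacle problem.

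\subsection{Main result}

\begin{theorem}\label{thm:main}
There is a proper real analytic subset $\mathcal E$ of the space of elasticity tensors (in particular, $\mathcal E$ is closed and has measure zero) with the following property. For every $\sC\notin\mathcal E$ there exists a solution $U$ of \eqref{eq:signorini} such that $\{U_3(\cdot,0)>0\}$ is bounded, and every neighbourhood of the origin contains infinitely many connected components of $\{U_3(\cdot,0)>0\}$ and of $\Gamma(U)$.
\end{theorem}

The solution is the sum of a polynomial and a displacement of finite energy. The theorem covers materials arbitrarily close to isotropic ones, and an explicit family of cubic crystals is given in Appendix~\ref{app:elastic}.

Theorem~\ref{thm:main} follows from a statement on \eqref{eq:nonlocal}. We call a contact symbol \emph{exceptional} if $a=Q_2/\sqrt{Q_1}$ for two quadratic forms $Q_1$ and $Q_2$.

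\begin{theorem}\label{thm:symbol}
Let $a$ be a contact symbol that is not exceptional, and let $k$ be a sufficiently large even integer. Then there are a polynomial $f$ of degree $k+2$ and a compactly supported solution $u\in H^{3/2}(\R^2)$ of \eqref{eq:nonlocal} such that every neighbourhood of the origin contains infinitely many connected components of $\{u>0\}$ and of $\partial\{u>0\}$. Moreover, as $r\downarrow0$,
\begin{equation}\label{eq:blowup}
 \frac{(Lu+f)(r\,\cdot\,)}{r^k}\to q_*\quad\text{in }\mathcal D'(\R^2),
 \qquad
 \frac{c\,r^{k+3}}{|\log r|^2}\le\int_{B_r}u\le\frac{C\,r^{k+3}}{|\log r|^2},
\end{equation}
where $c,C>0$ and $q_*\ge0$ is a nonzero homogeneous polynomial of degree $k$.
\end{theorem}

By \eqref{eq:blowup}, the rescalings $r^{-k-1}u(r\,\cdot\,)$ tend to zero while the rescaled pressures tend to $q_*$. This is how a point of odd frequency $k+1$ looks on the thin space, and it is in this sense that we use the term. The convergence is only logarithmic, in contrast with \cite{SY23}.

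The phenomenon is not caused by the lack of a comparison principle.

\begin{corollary}\label{cor:scalar}
Let $\delta>0$. Let $M_\delta$ be the identity matrix in $\{y>0\}$, and $M_\delta:=\operatorname{diag}(1+\delta,1,1)$ in $\{y<0\}$. There is a local minimizer in $\R^3$ of $\int M_\delta\nabla w\cdot\nabla w$, under the constraint $w\ge0$ on $\{y=0\}$, whose free boundary has infinitely many components in every neighbourhood of the origin.
\end{corollary}

Notice that $a=|\xi|$ is exceptional. We do not settle the question for the Laplacian or for isotropic materials, and the mechanism described next is absent there.

\subsection{Idea of the proof}
As in \cite{Fer26}, the solution is positive only in thin regions around the lines on which the limiting pressure $q_*$ vanishes. We use eight such lines, with directions $e_j$. At scale $r=e^{-t}$, the pressure is close to a homogeneous polynomial $q_t$, which dips below zero along the $j$-th line by an amount proportional to a number $b_j(t)$. If $b_j<0$, then $u=0$ near that line. If $b_j>0$, then a thin lens opens, of mass proportional to $b_j^2$ (Proposition~\ref{prop:scale}). The lenses modify the polynomial seen at smaller scales, and up to positive factors
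\begin{equation}\label{eq:heuristic}
 \dot b_i\approx\sum_jT_k(e_i,e_j)\,(b_j)_+^2 ,
\end{equation}
where $T_k$ is the $k$-th Taylor term of the kernel of $L$. This plays the role of the derivative of the moments in \cite[Appendix~B]{FRS20} and \cite{Fer26}.

For the Laplacian, $T_k(e_i,e_j)$ is a Gram matrix and \eqref{eq:heuristic} is a gradient flow. For other symbols and large $k$, the matrix is governed by the complex singularities of the kernel, and its off-diagonal entries dominate. Their signs can be prescribed by moving the lines by $O(1/k)$. In this way we turn \eqref{eq:heuristic} into a cyclic system with negative feedback, of the type studied in \cite{MS90} (Proposition~\ref{prop:lines}). Its solutions in a certain cone decay like $1/t$ and change sign infinitely often (Lemma~\ref{lem:ode}), so each lens opens and closes infinitely many times. The cone is unstable, and we stay in it by choosing the coefficients of $f$ with Wa\.zewski's topological method \cite{Waz47}. This replaces the choice of two parameters by comparison and continuity in \cite{Fer26}.

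\subsection{Use of AI}
This manuscript, including its proofs, was produced by an AI system. No step relies on numerical computation.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the basic facts on \eqref{eq:nonlocal}. Section~\ref{sec:ode} studies the cyclic system, and Section~\ref{sec:lines} realizes it by a choice of lines. Section~\ref{sec:scale} describes solutions at a single scale. The polynomial $f$ is chosen in Section~\ref{sec:parameters}, and the main results are proved in Section~\ref{sec:proof}. Appendix~\ref{app:elastic} deals with the symbols $a_\sC$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Solutions}
Fix a contact symbol $a$, let $x^\perp:=(-x_2,x_1)$, and define
\begin{equation}\label{eq:kernel}
 K(x):=\frac{(\Delta a)(x^\perp)}{2\pi|x|^2}.
\end{equation}
The kernel $K$ is even, $(-3)$-homogeneous, real analytic and algebraic, and it may change sign. We have $a(\xi)=\int(1-\cos(\xi\cdot x))K(x)\dd x$. Indeed, the integral equals $\frac\pi2\int_{\partial B_1}|\xi\cdot\theta|K(\theta)\dd\theta$, and one integrates by parts using $\Delta a=a_{\theta\theta}+a$ on $\partial B_1$. Hence, for $v,w\in H^1(\R^2)$,
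\begin{equation}\label{eq:form}
 \int w\,Lv=\frac12\iint(v(x)-v(z))(w(x)-w(z))K(x-z)\dd x\dd z,
\end{equation}
and $Lv(x)=-\int K(x-z)v(z)\dd z$ outside the support of $v$. Since $a(\xi)\ge c|\xi|$, the Sobolev inequality gives
\begin{equation}\label{eq:sobolev}
 \int v\,Lv\ge c\|v\|_{L^4}^2.
\end{equation}

\begin{lemma}\label{lem:existence}
Let $f$ be a polynomial of degree $d$ with $f\ge c|x|^d$ outside a compact set. Then $\frac12\int vLv+\int fv$ has a unique minimizer $u[f]$ among the nonnegative $v\in H^{1/2}(\R^2)$ with $\int(1+|x|)^dv<\infty$. It belongs to $H^{3/2}(\R^2)\subset C(\R^2)$ and solves \eqref{eq:nonlocal} almost everywhere. As an element of $L^4$, it depends continuously on the coefficients of $f$ of degree less than $d$.
\end{lemma}

\begin{proof}
The functional is strictly convex. It is coercive by \eqref{eq:sobolev}, because $f_-$ is bounded with compact support. The minimizer $u$ satisfies $\int u(Lu+f)=0$, and $\int v(Lu+f)\ge0$ for every competitor $v$. Taking $v=u(\cdot\pm h)$ with $|h|\le1$,
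\[
 \int\big(2u-u(\cdot+h)-u(\cdot-h)\big)Lu\le\int u\,\big(f(\cdot+h)+f(\cdot-h)-2f\big)\le C|h|^2 .
\]
By Plancherel and Fatou, $u\in H^{3/2}$. Thus $Lu\in L^2$, and \eqref{eq:nonlocal} follows. Finally, $u=u[f]$ and $u'=u[f']$ satisfy $\int(u-u')L(u-u')\le\int(f'-f)(u-u')$, and $\int(1+|x|)^d(u+u')$ is locally bounded in the coefficients.
\end{proof}

\subsection{Local estimates}
The next two lemmas replace the use of barriers.

\begin{lemma}\label{lem:caccioppoli}
Let $0\le\eta\in C_c^\infty(B_R)$ and $v\in H^1(\R^2)$. Then
\[
 c\|\eta v\|_{L^4}^2\le\int\eta^2v\,Lv+C\|v\|_{L^1(B_{2R})}\int\frac{|v(z)|}{(1+|z|)^3}\dd z,
\]
where $c,C>0$ depend only on $a$, $\eta$ and $R$.
\end{lemma}

\begin{proof}
By \eqref{eq:form},
\[
 \int\eta v\,L(\eta v)-\int\eta^2v\,Lv=\frac12\iint(\eta(x)-\eta(z))^2v(x)v(z)K(x-z)\dd x\dd z .
\]
Since $|\nabla\eta|^2\le C\eta$, we have $(\eta(x)-\eta(z))^2\le C|x-z|^2(\eta(x)+|x-z|^2)$. As $|x|^{-1}\in L^{4/3}_{\rm loc}$, the pairs $x,z\in B_{2R}$ contribute at most $C\|v\|_{L^1(B_{2R})}(\|\eta v\|_{L^4}+\|v\|_{L^1(B_{2R})})$. If $z\notin B_{2R}$, the integrand vanishes unless $x\in B_R$, and then $|K(x-z)|\le C(1+|z|)^{-3}$. The case $x\notin B_{2R}$ is symmetric. We conclude by \eqref{eq:sobolev} and Young's inequality.
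\end{proof}

\begin{lemma}\label{lem:vanishing}
There is $c_\circ>0$, depending only on $a$, such that the following holds. Let $u\in H^1(\R^2)$ be continuous and nonnegative, with $u(Lu+F)=0$ and $F\ge\mu>0$ in $B_\rho(x_\circ)$. If $\|u\|_{L^1(\R^2)}\le c_\circ\mu\rho^3$, then $u(x_\circ)=0$.
\end{lemma}

\begin{proof}
By scaling, assume $x_\circ=0$ and $\rho=\mu=1$. Let $\rho_n:=4^{-n}$ and $m_n:=\rho_n^{-3}\int_{B_{\rho_n}}u$. Apply Lemma~\ref{lem:caccioppoli} to $v=\rho_n^{-1}u(\rho_n\,\cdot\,)$, with $R=\frac12$ and $\eta=1$ in $B_{1/4}$. Since $\int\eta^2vLv\le-\int_{B_{1/4}}v$, we get
\[
 m_{n+1}\le Cm_n\int\frac{u(z)}{(\rho_n+|z|)^3}\dd z\le Cm_n\big(c_\circ+m_0+\dots+m_n\big).
\]
If $c_\circ$ is small, then $m_n\le2^{-n}c_\circ$ by induction. Hence the averages of $u$ on $B_{\rho_n}$ tend to zero.
\end{proof}

\subsection{Moments}
For $z\ne0$, let $T_n(x,z)$ be the term of degree $n$ in the Taylor expansion of $x\mapsto K(x-z)$ at the origin. It is homogeneous of degree $-n-3$ in $z$. For even $k$, the function $T_k(x,z)$ is even in $z$, and it is the coefficient of $\zeta^k$ in $K(z+\zeta x)$. Writing $T:=T_0+\dots+T_k$, we have
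\begin{equation}\label{eq:taylor}
 |K(x-z)-T(x,z)|\le C_k|z|^{-k-4}\qquad\text{for }|x|\le4,\ |z|\ge8.
\end{equation}
We will follow across scales the polynomial-valued moments $\int T(\cdot,z)u(z)\dd z$, taken outside small discs.

\section{A cyclic system}\label{sec:ode}

We index the coordinates of $\R^8$ by $\Z_8$, and we set $m(b)_j:=(b_j)_+^2$. Let
\begin{equation}\label{eq:A}
 A_{ij}:=\begin{cases}\cos\big(\frac\pi4(i-j)+\frac{3\pi}4\big)&\text{if $i-j$ is odd},\\0&\text{if $i-j$ is even}.\end{cases}
\end{equation}
The system $\dot b=Am(b)$ then reads $\dot b_{j+1}=(b_{j+4})_+^2-(b_j)_+^2$. Given $\eps_0>0$, we write
\[
 \eps=\eps(t):=\frac1{t+1/\eps_0}\quad\text{for }t\ge0,\qquad \eps(t):=\eps_0\quad\text{for }t<0.
\]

\begin{lemma}\label{lem:ode}
There are absolute constants $\delta_\circ,C_\circ>0$ and a linear isomorphism $b\mapsto(\bs,\bu)$ from $\R^8$ to $\R^2\times\R^6$ with the following property. Let $I=[0,t_1]$ or $I=[0,\infty)$, and let $b\in C^1(I;\R^8)$ satisfy $\frac12\eps_0\le|\bs(0)|\le2\eps_0$ and
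\begin{equation}\label{eq:ode}
 |\bu|\le|\bs|,\qquad|\dot b-Am(b)|\le\delta_\circ|b|^2\qquad\text{in }I.
\end{equation}
Then:
\begin{enumerate}
\item In $I$ we have $\frac2{C_\circ}\eps\le|b|\le\frac{C_\circ}2\eps$, $\ \max_jb_j\ge|b|/C_\circ$, and $\frac{\mathrm d}{\mathrm dt}(|\bs|^2-|\bu|^2)<0$.
\item If $I=[0,\infty)$, then $\liminf_{t\to\infty}t\,b_j(t)<0<\limsup_{t\to\infty}t\,b_j(t)$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_j:=\frac12(b_j-b_{j+4})$ and $Y_j:=\frac12(b_j+b_{j+4})$, so that $X_{j+4}=-X_j$ and $Y_{j+4}=Y_j$. Write $X=(X_1,\dots,X_4)$ and $Y=(Y_1,\dots,Y_4)$. For a small $\vartheta>0$, set $\delta_\circ:=\vartheta^2$ and
\[
 \Theta:=X_1X_2+X_2X_3+X_3X_4-X_4X_1,\qquad\Phi:=\Theta-\tfrac1{16}|X|^2-\vartheta^{-2}|Y|^2.
\]
The form $\Theta$ has the double eigenvalues $\pm1/\sqrt2$. Thus $\Phi=|\bs|^2-|\bu|^2$, where $\bs$ is $(\frac1{\sqrt2}-\frac1{16})^{1/2}$ times the projection of $X$ on the positive eigenspace, and $\bu\in\R^6$ collects the remaining coordinates, suitably scaled. In this proof, $c$ and $C$ do not depend on $\vartheta$.

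Where $\Phi\ge0$ we have $\frac1{16}|X|^2\le\Theta\le|X|^2$ and $|Y|\le\vartheta|X|$, and $|X|$, $|\bs|$ and $|b|$ are comparable. Also $\max_jb_j\ge\frac12|X|-|Y|\ge\frac14|X|$. By \eqref{eq:ode},
\begin{equation}\label{eq:XY}
 \big|\dot X_{j+1}+|X_j|X_j\big|\le C\vartheta|X|^2,\qquad|\dot Y|\le C\vartheta^2|X|^2 .
\end{equation}

(i) Since $\partial\Theta/\partial X_{j+1}=X_j+X_{j+2}$, up to an error $C\vartheta|X|^3$ the derivative $\dot\Theta$ equals
\[
 -\sum_{j=1}^4|X_j|^3-\sum_{j=1}^2X_jX_{j+2}\big(|X_j|-|X_{j+2}|\big)\le-\frac34\sum_{j=1}^4|X_j|^3\le-\frac38|X|^3.
\]
Here we used $\alpha\beta|\alpha-\beta|\le\frac14\max\{\alpha,\beta\}^3$ for $\alpha,\beta\ge0$. Hence $c\le\frac{\mathrm d}{\mathrm dt}\Theta^{-1/2}\le C$ for small $\vartheta$, and so $c\eps\le|X|\le C\eps$. Moreover, by \eqref{eq:XY},
\[
 \dot\Phi\le\big(-\tfrac38+\tfrac18+C\vartheta\big)|X|^3<0.
\]

(ii) Let $n_j:=\limsup_{t\to\infty}t\,(X_j)_-$ for $j\in\Z_8$. Since $X_{j+4}=-X_j$ and $|X|\ge c\eps$, we have $\max_jn_j>\gamma$ for some $\gamma\in(0,\frac12]$ independent of $\vartheta$. Integrating \eqref{eq:XY} over $[t,\infty)$ gives
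\[
 n_{j+1}\le n_j^2+C\vartheta.
\]
Let $\vartheta$ be so small that $C\vartheta\le\gamma/2$. If $n_j\le\gamma$ for one index, then $n_{j+1}\le\gamma$, and the same holds for all indices, which is impossible. So $n_j>\gamma$ and $n_{j+4}>\gamma$ for every $j$. As $b_j=X_j+Y_j$ and $t|Y|\le C\vartheta\le\gamma/2$, the claim follows.
\end{proof}

Enlarging $C_\circ$, we may also assume that
\begin{equation}\label{eq:C0}
 \tfrac2{C_\circ}\le|b|\le\tfrac{C_\circ}2\qquad\text{whenever}\qquad\tfrac12\le|\bs|\le2,\quad|\bu|\le3.
\end{equation}

\section{The choice of the lines}\label{sec:lines}

From now on, $a$ is not exceptional. This hypothesis is only used to prove the following.

\begin{proposition}\label{prop:lines}
Let $\delta>0$. For every sufficiently large even $k$, there are pairwise non-parallel unit vectors $e_j^\circ$ and numbers $\alpha_j,\beta_j>0$, $j\in\Z_8$, such that
\[
 \big|\alpha_i\beta_j\,T_k(e_i^\circ,e_j^\circ)-A_{ij}\big|\le\delta\qquad\text{for all }i,j.
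\]
\end{proposition}

Given a basis $(e,e')$ of $\R^2$, let
\[
 G(\zeta):=K(e'+\zeta e),\qquad\tilde G(\zeta):=K(e+\zeta e'),
\]
and let $G_n$ and $\tilde G_n$ be their Taylor coefficients at the origin. We will use the standard asymptotics for algebraic functions \cite[Theorems~VI.5 and~VII.8]{FlS09}: if a real algebraic power series has, on its circle of convergence, exactly two singularities $\zeta_\circ\ne\bar\zeta_\circ$, then its coefficients are $n^\lambda\re(\gamma\zeta_\circ^{-n})+o(n^\lambda|\zeta_\circ|^{-n})$ for some $\lambda\in\R$ and $\gamma\ne0$.

\begin{lemma}\label{lem:basis}
There are a basis $(e,e')$, points $\zeta_1,\zeta_2$ with positive imaginary part, $\gamma_1,\gamma_2\in\mathbb C\setminus\{0\}$ and $\lambda_1,\lambda_2\in\R$, such that
\begin{equation}\label{eq:coefficients}
 G_n=n^{\lambda_1}\big(\re(\gamma_1\zeta_1^{-n})+o(|\zeta_1|^{-n})\big),\qquad
 \tilde G_n=n^{\lambda_2}\big(\re(\gamma_2\zeta_2^{n})+o(|\zeta_2|^{n})\big),
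\end{equation}
and one of the following holds:
\begin{enumerate}
\item[(a)] $|\zeta_1|<|\zeta_2|$, and both $\im\zeta_1/\im\zeta_2$ and $\im\zeta_1^{-1}/\im\zeta_2^{-1}$ are irrational.
\item[(b)] $\zeta_1=\zeta_2$, $\lambda_1+\lambda_2>4$, and $\arg(\gamma_1\gamma_2)=\frac{3\pi}2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K$ is homogeneous and algebraic, there are finitely many complex linear forms $\varphi$, none vanishing on $\R^2\setminus\{0\}$, with the following property. In any basis, the non-real singularities of all branches of $G$ lie among the points $\zeta_\varphi:=-\varphi(e')/\varphi(e)$ and their conjugates. Those of $\tilde G$ lie among the inverses of these points. We may assume that no two of the quadratic forms $|\varphi|^2$ are proportional. For some constants $\kappa_\varphi\ne0$,
\[
 |\zeta_\varphi|=\frac{|\varphi(e')|}{|\varphi(e)|},\qquad
 \im\zeta_\varphi=\frac{\kappa_\varphi\det(e,e')}{|\varphi(e)|^2},\qquad
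 \im\zeta_\varphi^{-1}=-\frac{\kappa_\varphi\det(e,e')}{|\varphi(e')|^2}.
\]
A quotient $|\varphi|^2/|\varphi'|^2$ with $\varphi\ne\varphi'$ takes each value in finitely many directions. We can therefore choose the basis so that, for all $\varphi\ne\varphi'$, we have $|\zeta_\varphi|\ne|\zeta_{\varphi'}|$, and $\im\zeta_\varphi/\im\zeta_{\varphi'}$ and $\im\zeta_\varphi^{-1}/\im\zeta_{\varphi'}^{-1}$ are irrational.

The functions $G$ and $\tilde G$ are analytic on $\R$, nonzero, and tend to zero at infinity. Being algebraic, they are not entire. Thus $G$ has exactly two singularities $\zeta_1,\bar\zeta_1$ on its circle of convergence, and $\tilde G$ has exactly two, $\zeta_2^{-1},\bar\zeta_2^{-1}$, where $\im\zeta_1,\im\zeta_2>0$. This gives \eqref{eq:coefficients}. If $|\zeta_1|<|\zeta_2|$, then (a) holds.

Suppose instead that $|\zeta_2|\le|\zeta_1|=:R$. On the real line, consider
\[
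 G^*(\zeta):=\big((\zeta-\zeta_1)(\zeta-\bar\zeta_1)\big)^{3/2}G(\zeta)
 =\big((1-\zeta_1/\zeta)(1-\bar\zeta_1/\zeta)\big)^{3/2}\tilde G(1/\zeta).
\]
The first expression extends holomorphically to $\{|\zeta|<R\}$, and across the two arcs of $\{|\zeta|=R\}\setminus\{\zeta_1,\bar\zeta_1\}$. The second one extends to $\{|\zeta|>R\}\cup\{\infty\}$. They agree near $\pm R$, and each arc contains one of these two points. Hence $G^*$ is single-valued on the Riemann sphere minus $\{\zeta_1,\bar\zeta_1\}$, and so it is rational. After a linear change of variables, and identifying $x$ with $|x|e^{\ii\theta}$, this means that
\[
 K(x)=|x|^{-3}\sum_{|n|\le J}c_ne^{2\ii n\theta},\qquad c_J\ne0 .
\]
A linear change of variables in $K$ changes $a$ by a linear change of variables and a positive factor. If $J\le1$, then \eqref{eq:kernel} shows that in the new variables $a=Q_2/|\xi|$, which is excluded. So $J\ge2$.

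We now take a new basis, $e=e^{\ii\theta}$ and $e'=\ii e^{\ii\theta}$ in the new variables. Then
\[
 \tilde G(\zeta)=G(\zeta^{-1})|\zeta|^{-3}=\sum_nc_ne^{2\ii n\theta}\frac{(1+\ii\zeta)^{n-3/2}}{(1-\ii\zeta)^{n+3/2}},\qquad
 G(\zeta)=\sum_n(-1)^nc_ne^{2\ii n\theta}\frac{(1-\ii\zeta)^{n-3/2}}{(1+\ii\zeta)^{n+3/2}} .
\]
Thus \eqref{eq:coefficients} holds with $\zeta_1=\zeta_2=\ii$ and $\lambda_1=\lambda_2=J+\frac12$, and $\gamma_1\gamma_2$ is a positive multiple of $(-1)^Jc_J^2e^{4\ii J\theta}$. A suitable $\theta$ gives (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
By homogeneity of $T_k$, the vectors need not have unit length. In this proof $i,i'$ are odd indices and $j,j'$ are even ones. With the basis of Lemma~\ref{lem:basis}, we take
\[
 e_i^\circ:=e+\frac{s_i}k\,e',\qquad e_j^\circ:=e'+\frac{s_j}k\,e,\qquad s_i,s_j\in[-S,S],
\]
where $S$ will not depend on $k$. Let $M_1:=k^{\lambda_1}|\zeta_1|^{-k}$ and $M_2:=k^{\lambda_2}|\zeta_2|^k$. In both cases (a) and (b),
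\begin{equation}\label{eq:gain}
 M_1M_2/k^4\to\infty\qquad\text{as }k\to\infty.
\end{equation}

\smallskip\noindent\emph{Step 1: indices of different parity.}
We have $K(e_j^\circ+\zeta e_i^\circ)=(1+\zeta s_i/k)^{-3}G(\omega)$, where $\omega=\frac{\zeta+s_j/k}{1+\zeta s_i/k}$. Changing variables in Cauchy's formula, with $R=|\zeta_1|$,
\[
 T_k(e_i^\circ,e_j^\circ)=\frac1{2\pi\ii}\oint_{|\omega|=R/2}\frac{G(\omega)H_k(\omega)}{\omega^{k+1}}\dd\omega,
 \qquad H_k(\omega):=\frac{(1-\omega s_i/k)^{k+2}}{(1-s_is_j/k^2)^2\,(1-s_j/(k\omega))^{k+1}} .
\]
As $k\to\infty$, $H_k(\omega)-e^{s_j/\omega-s_i\omega}\to0$ uniformly in $\{R/2\le|\omega|\le2R\}$ and in $s_i,s_j\in[-S,S]$. In particular, the Laurent coefficients of $H_k$, which are real, satisfy $|H_{k,n}|\le C2^{-|n|}R^{-n}$. Since $T_k(e_i^\circ,e_j^\circ)=\sum_{n\le k}H_{k,n}G_{k-n}$, dominated convergence and \eqref{eq:coefficients} give
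\begin{equation}\label{eq:ij}
 T_k(e_i^\circ,e_j^\circ)=k^{\lambda_1}\re\big(\gamma_1\zeta_1^{-k}e^{s_j/\zeta_1-s_i\zeta_1}\big)+o(M_1).
\end{equation}
In the same way,
\begin{equation}\label{eq:ji}
 T_k(e_j^\circ,e_i^\circ)=k^{\lambda_2}\re\big(\gamma_2\zeta_2^{k}e^{s_i\zeta_2-s_j/\zeta_2}\big)+o(M_2).
\end{equation}

\smallskip\noindent\emph{Step 2: indices of equal parity.}
The function
\[
 K(e_{i'}^\circ+\zeta e_i^\circ)=(1+\zeta)^{-3}\,\tilde G\Big(\frac{s_{i'}+\zeta s_i}{k(1+\zeta)}\Big)
\]
is holomorphic and bounded by $C|1+\zeta|^{-3}$ in $\{|\zeta|\le1-C/k\}$, for some $C$ depending on $S$. By Cauchy's formula, $|T_k(e_i^\circ,e_{i'}^\circ)|\le Ck^2$. Likewise, $|T_k(e_j^\circ,e_{j'}^\circ)|\le Ck^2$.

\smallskip\noindent\emph{Step 3: the phases.}
We ask that, modulo $2\pi$ and up to errors smaller than $\min\{\delta,1\}/4$,
\begin{align*}
 -s_i\im\zeta_1&\equiv\tfrac\pi4i,&\arg(\gamma_1\zeta_1^{-k})+s_j\im\zeta_1^{-1}&\equiv\tfrac{3\pi}4-\tfrac\pi4j,\\
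 s_i\im\zeta_2&\equiv-\tfrac\pi4i,&\arg(\gamma_2\zeta_2^{k})-s_j\im\zeta_2^{-1}&\equiv\tfrac{3\pi}4+\tfrac\pi4j.
\end{align*}
In case (a) this is possible by Kronecker's theorem, with $S$ depending on $\delta$ but not on $k$. In case (b) the first line can be solved exactly, and it implies the second. The four numbers $s_i$ are distinct, and so are the four numbers $s_j$. Hence the vectors are pairwise non-parallel for large $k$. Finally, let
\[
 \alpha_i:=\frac{e^{s_i\re\zeta_1}}{|\gamma_1|\sqrt{M_1}},\quad
 \beta_j:=\frac{e^{-s_j\re\zeta_1^{-1}}}{\sqrt{M_1}},\quad
 \alpha_j:=\frac{e^{s_j\re\zeta_2^{-1}}}{|\gamma_2|\sqrt{M_2}},\quad
 \beta_i:=\frac{e^{-s_i\re\zeta_2}}{\sqrt{M_2}} .
\]
By \eqref{eq:ij} and \eqref{eq:ji}, the rescaled entries with indices of different parity are within $\delta/2+o(1)$ of those in \eqref{eq:A}. By Step~2 and \eqref{eq:gain}, the remaining ones are $O(k^2/\sqrt{M_1M_2})=o(1)$.
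\end{proof}

\section{The solution at one scale}\label{sec:scale}

We fix an even $k\ge30$, and $e_j^\circ,\alpha_j,\beta_j$, from Proposition~\ref{prop:lines} with $\delta=\delta_\circ/16$. From now on, constants may depend on these choices and on $a$. Given $\kappa_j>0$, the polynomial
\[
 q_\circ(x):=\prod_j(x^\perp\cdot e_j^\circ)^2\ \sum_i\kappa_i|x|^{k-30}\prod_{j\ne i}(x^\perp\cdot e_j^\circ)^2
\]
is homogeneous of degree $k$ and nonnegative. On $\partial B_1$ it vanishes only at the points $\pm e_j^\circ$, which are nondegenerate minima.

Let $\cN$ be a small open neighbourhood of $q_\circ$ among the homogeneous polynomials of degree $k$. Each $q\in\cN$ has, on $\partial B_1$, a unique local minimum point $e_j=e_j(q)$ near $e_j^\circ$. We define
\[
 b_j(q):=-\alpha_j\,q(e_j),\qquad a_j(q):=a(e_j^\perp),\qquad c_j(q):=\tfrac12D^2q(e_j)[e_j^\perp,e_j^\perp]>0.
\]
These are smooth functions of $q$. In the coordinates $x=se_j+he_j^\perp$,
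\begin{equation}\label{eq:expansion}
 q=-\frac{b_j}{\alpha_j}\,s^k+c_js^{k-2}h^2+O(|h|^3|x|^{k-3}).
\end{equation}
Since $c_j(q_\circ)$ is a positive multiple of $\kappa_j$, we can choose the $\kappa_j$ so that
\begin{equation}\label{eq:cj}
 \frac{\pi}{\alpha_j^2\,a_j(q_\circ)\,c_j(q_\circ)}=\beta_j\qquad\text{for all }j.
\end{equation}
The differential of $b_j$ is $\dot q\mapsto-\alpha_j\dot q(e_j)$. Hence $q\mapsto b(q)\in\R^8$ is a submersion, and we fix a smooth local right inverse $b\mapsto q[b]$ with $q[0]=q_\circ$.

Let $M:=2C_\circ\max_j\alpha_j^{-1}$, and let $d(x)$ be the distance from $x$ to the union of the lines $\R e_j(q)$. If $q\in\cN$ and $|b(q)|\le C_\circ\eps$, then
\begin{equation}\label{eq:lower}
 q(x)\ge c\,d(x)^2|x|^{k-2}-\tfrac M2\eps|x|^k .
\end{equation}

We now describe the lenses. For $w\ge0$, the function $(w^2-h^2)_+^{3/2}$ of $h\in\R$ is the trace of the real part of $\ii\big((\zeta^2-w^2)^{3/2}-\zeta^3+\frac32w^2\zeta\big)$, which is holomorphic in the upper half-plane and decays at infinity. Therefore, with $|D_h|:=(-\partial_h^2)^{1/2}$,
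\begin{equation}\label{eq:1D}
 |D_h|(w^2-h^2)_+^{3/2}=\tfrac32w^2-3h^2+3|h|(h^2-w^2)_+^{1/2}=O\Big(\frac{w^4}{w^2+h^2}\Big).
\end{equation}
Given $q\in\cN$ and $\tau\ge0$, we define $v=v[q,\tau]:=\sum_jv_j$, where, in the coordinates of \eqref{eq:expansion},
\[
 v_j:=\frac{c_j}{3a_j}\,s^{k-2}\big(w_j(s)^2-h^2\big)_+^{3/2},\qquad
 w_j(s)^2:=\frac{2s^2}{c_j}\Big(\frac{b_j}{\alpha_j}-\tau s^2\Big)_+ .
\]
Since $\int(w^2-h^2)_+^{3/2}\dd h=\frac{3\pi}8w^4$, we have
\begin{equation}\label{eq:mass}
 \int_\R v_j\dd h=\frac{\pi\,s^{k+2}}{2a_jc_j}\Big(\frac{b_j}{\alpha_j}-\tau s^2\Big)_+^2 .
\end{equation}

\begin{proposition}\label{prop:scale}
Let $\eps>0$ be small, let $q\in\cN$ satisfy $|b(q)|\le C_\circ\eps$, and let $0\le\tau\le M\eps$. Assume that $u\in H^1(\R^2)$ solves
\[
 \min\{u,\ Lu+q+\tau|x|^{k+2}+g\}=0\quad\text{in }B_4,
\]
and that $N:=\eps^{7/4}+\|g\|_{L^\infty(B_4)}+\|u\|_{L^1(\R^2)}\le\eps^{5/4}$. Then $v=v[q,\tau]$ satisfies
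\[
 \int_{B_2}|u-v|\le C\eps^{\frac3{4k}}N\qquad\text{and}\qquad
 \int_{B_2\setminus B_1}|u-v|\le C\big(\eps^{3/8}N+N^2/\eps\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: $v$ is almost a solution.}
Let $\bar v_j$ be $v_j$ times a fixed cutoff in $s$, equal to $1$ for $|s|\le4$, and let $\bar v:=\sum_j\bar v_j$. We have $|\partial_s\bar v_j|\le C\eps^{3/2}$, and the support of $\bar v_j$ has area at most $C\eps^{1/2}$. Since $a$ is Lipschitz and even, $\big|a(\xi)-a_j|\xi\cdot e_j^\perp|\big|\le C|\xi\cdot e_j|$. By Plancherel,
\begin{equation}\label{eq:reduce}
 \big\|L\bar v_j-a_j|D_h|\bar v_j\big\|_{L^2(\R^2)}\le C\|\partial_s\bar v_j\|_{L^2(\R^2)}\le C\eps^{7/4}.
\end{equation}
In $B_4$, let $F:=q+\tau|x|^{k+2}+\sum_ja_j|D_h|v_j$, each term being taken in its own coordinates. By \eqref{eq:1D}, $||D_h|v_j|\le C\eps|x|^k$. Together with \eqref{eq:lower}, this gives a constant $C_1$ such that
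\begin{equation}\label{eq:outside}
 v=0\quad\text{and}\quad F\ge c\,d^2|x|^{k-2}\qquad\text{in }B_4\setminus\mathcal W,\qquad\mathcal W:=\{d\le C_1\eps^{1/2}|x|\}.
\end{equation}
In the part of $\mathcal W\cap B_4$ around the $j$-th line, the other lenses contribute $O(\eps^2)$ to $F$, by \eqref{eq:1D}. There, \eqref{eq:expansion} and \eqref{eq:1D} give
\[
 F=s^k\Big(\tau s^2-\frac{b_j}{\alpha_j}\Big)_++c_js^{k-2}|h|\,(h^2-w_j^2)_+^{1/2}+O(\eps^{3/2}).
\]
The two explicit terms are nonnegative, and they vanish where $v_j>0$. Let $p^*$ be equal to $F_+$ in $\{v=0\}$ and to $0$ in $\{v>0\}$. Then $p^*=F$ outside $\mathcal W$, and $|F-p^*|\le C\eps^{3/2}$ in $\mathcal W\cap B_4$, a set of area at most $C\eps^{1/2}$. Recalling \eqref{eq:reduce},
\[
 p^*\ge0,\qquad vp^*=0,\qquad\big\|L\bar v+q+\tau|x|^{k+2}-p^*\big\|_{L^2(B_4)}\le C\eps^{7/4}.
\]

\smallskip\noindent\emph{Step 2: comparison in energy.}
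Let $p:=Lu+q+\tau|x|^{k+2}+g$ and $\phi:=u-\bar v$. In $B_4$ we have
\[
 \|L\phi-(p-p^*)\|_{L^2(B_4)}\le CN,\qquad\phi\,(p-p^*)=-up^*-vp\le-up^* .
\]
Moreover, $\|\phi\|_{L^1(\R^2)}\le CN$ by \eqref{eq:mass}. Lemma~\ref{lem:caccioppoli}, with $R=4$ and $\eta=1$ in $B_2$, gives
\[
 c\|\eta\phi\|_{L^4}^2+\int\eta^2up^*\le CN\|\eta\phi\|_{L^4}+CN^2,
 \qquad\text{hence}\qquad\|\phi\|_{L^4(B_2)}^2+\int_{B_2}up^*\le CN^2.
\]
If $E\subset B_2$, and $p^*\ge c\eps$ on a set $E'\subset B_2$, it follows that
\[
 \int_E|\phi|\le C|E|^{3/4}N\qquad\text{and}\qquad\int_{E'}|\phi|=\int_{E'}u\le CN^2/\eps .
\]
For the first estimate, take $E=B_2\cap\{d\le\eps^{1/k}\}$ and $E'=B_2\setminus E$. Here $p^*\ge cd^k\ge c\eps$ in $E'$ by \eqref{eq:outside}, and $N^2/\eps\le\eps^{1/4}N$. For the second one, take $E=\mathcal W\cap B_2$ and $E'=(B_2\setminus B_1)\setminus\mathcal W$.
\end{proof}

\section{The choice of the parameters}\label{sec:parameters}

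Let $\mathcal P$ be the space of polynomials of degree less than $k$, with the Euclidean norm of the coefficients. Our parameters are
\[
 \omega=(\omega',\omega'')\in\mathcal D:=\{(\omega',\omega'')\in\R^6\times\mathcal P:\ |\omega'|\le2,\ |\omega''|\le2\}.
\]
We will fix $r_0\in(0,1)$ small, and then $\eps_0$ small depending on $r_0$. The constants $c$ and $C$ do not depend on $r_0$, $\eps_0$ or $\omega$. The notation $o(\cdot)$ refers to $\eps_0\downarrow0$ with $r_0$ fixed, and is uniform in $\omega$.

Let $b^\omega\in\R^8$ have components $\bs=(\eps_0,0)$ and $\bu=\eps_0\omega'$. We define
\[
 f^\flat(x):=q[b^\omega](x)+\eps_0^{7/4}r_0^k\,\omega''(x/r_0),\qquad f:=f^\flat+M\eps_0|x|^{k+2},\qquad u:=u[f].
\]

\begin{lemma}\label{lem:start}
We have $u=0$ outside $B_2$, and $\|u\|_{L^1}=o(\eps_0^{7/4})$.
\end{lemma}

\begin{proof}
By \eqref{eq:C0} and \eqref{eq:lower}, $f\ge c\eps_0$ outside $B_1$. In $B_1$ we have $f\ge-C\eps_0$, and $f\ge-C\eps_0^{7/4}$ except on a set of area $C\eps_0^{1/2}$. Thus $\|f_-\|_{L^{4/3}}\le C\eps_0^{11/8}$. From $\int u(Lu+f)=0$ and \eqref{eq:sobolev}, we get $\|u\|_{L^4}\le C\eps_0^{11/8}$ and $\int f_+u\le C\eps_0^{11/4}$. Hence $\|u\|_{L^1}\le C\eps_0^{11/8}$, and Lemma~\ref{lem:vanishing} shows that $u=0$ outside $B_2$. Now Proposition~\ref{prop:scale} and \eqref{eq:mass} give
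\[
 \|u\|_{L^1}\le C\eps_0^2+C\eps_0^{\frac3{4k}}\big(\eps_0^{7/4}+\|u\|_{L^1}\big),
\]
and the last term can be absorbed.
\end{proof}

\subsection{The pressure across scales}
Fix a radial, radially nonincreasing $\chi\in C_c^\infty(B_2)$ with $\chi=1$ in $B_1$, and let $\psi(z):=-z\cdot\nabla\chi(z)$. For $t\in\R$ and $r=r_0e^{-t}$, we set
\[
 u_t(x):=\frac{u(rx)}{r^{k+1}},\qquad\mu(t):=\int_{B_2}u_t,\qquad\tau_t:=M\eps_0r^2,
\]
and we define the polynomial
\[
 P_t(x):=\frac{f^\flat(rx)}{r^k}-\int(1-\chi(z))\,T(x,z)\,u_t(z)\dd z=:q_t(x)+\ell_t(x).
\]
Here $q_t$ is homogeneous of degree $k$ and $\ell_t\in\mathcal P$. We write $b_t:=b(q_t)$ when $q_t\in\cN$. By Lemmas~\ref{lem:existence} and~\ref{lem:start}, $P_t$ is continuous in $(t,\omega)$. The integral equals $r^{-k}\int(1-\chi(z/r))T(rx,z)u(z)\dd z$. So $P_t$ is $C^1$ in $t$, and
\begin{equation}\label{eq:derivative}
 \dot P_t=(k-x\cdot\nabla)P_t-\int\psi(z)\,T(\cdot,z)\,u_t(z)\dd z .
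\end{equation}
By Lemma~\ref{lem:start},
\begin{equation}\label{eq:initial}
 q_0=q[b^\omega]+o(\eps_0),\qquad\ell_0=\eps_0^{7/4}(\omega''+o(1)),\qquad\mu(t)\le\tfrac12\eps_0^{7/4}\quad\text{for }t\le0.
\end{equation}
Notice also that $\tau_t\le Mr_0^2\,\eps(t)$ for $t\ge0$. We say that $t\ge0$ is \emph{admissible} if $q_t\in\cN$ and
\begin{equation}\label{eq:admissible}
 |\bu_t|\le|\bs_t|,\qquad|\ell_t|\le\eps(t)^{7/4}.
\end{equation}

\begin{proposition}\label{prop:flow}
Let $r_0$ be small, and let $\eps_0$ be small depending on $r_0$. Assume that all times in $[0,t_1]$ are admissible. Then, for $t\in[0,t_1]$ and $\eps=\eps(t)$:
\begin{enumerate}
\item $|q_t-q_\circ|\le C\eps_0$, $|\dot q_t|\le C\eps^2$, and $t\mapsto b_t$ satisfies the hypotheses of Lemma~\ref{lem:ode}.
\item With $\tilde u_t:=\chi(\cdot/8)u_t$, we have
\begin{equation}\label{eq:local}
 r^{-k}(Lu+f)(r\,\cdot\,)=L\tilde u_t+q_t+\tau_t|x|^{k+2}+g_t\quad\text{in }B_4,
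\end{equation}
where $\|g_t\|_{L^\infty(B_4)}+\|\tilde u_t\|_{L^1}\le C\eps^{7/4}$. Moreover,
\begin{equation}\label{eq:close}
 \int_{B_2\setminus B_1}\big|u_t-v[q_t,\tau_t]\big|\le C\eps^{17/8}.
\end{equation}
\item If an inequality in \eqref{eq:admissible} is an equality at time $t$, then it fails at all slightly later times.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by continuity. Assume that, in some interval $[0,t_2]\subset[0,t_1]$,
\begin{equation}\label{eq:bootstrap}
 |q_t-q_\circ|\le\eps_0^{1/2},\qquad\eps/C_\circ\le|b_t|\le C_\circ\eps,\qquad\mu(t)\le\eps^{7/4}.
\end{equation}
This holds for $t_2=0$, by \eqref{eq:initial} and \eqref{eq:C0}. It suffices to prove (i)--(iii) in $[0,t_2]$, and to show that the inequalities in \eqref{eq:bootstrap} are strict there.

\smallskip\noindent\emph{Step 1: localization.}
We have $\int_{B_{2^{n+1}}}u_t=2^{n(k+3)}\mu(t-n\log2)$ and $\eps(t-n\log2)\le(1+n)\eps(t)$. By \eqref{eq:initial} and \eqref{eq:bootstrap},
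\[
 \int\frac{u_t(z)}{(1+|z|)^{k+4}}\dd z\le C\sum_{n\ge0}2^{-n}\mu(t-n\log2)\le C\eps^{7/4}.
\]
By the definition of $P_t$, \eqref{eq:local} holds with
\[
 g_t(x)=\ell_t(x)+\int\big(\chi(\tfrac z8)-\chi(z)\big)T(x,z)u_t(z)\dd z-\int\big(1-\chi(\tfrac z8)\big)\big(K(x-z)-T(x,z)\big)u_t(z)\dd z .
\]
The bounds on $g_t$ and $\tilde u_t$ follow from \eqref{eq:taylor} and \eqref{eq:admissible}. We can therefore apply Proposition~\ref{prop:scale} to $\tilde u_t$, with $N\le C\eps^{7/4}$. Together with \eqref{eq:mass}, it gives \eqref{eq:close} and
\[
 \int_{B_2\setminus B_1}u_t\le C\eps^2,\qquad\mu(t)\le C\eps^2+C\eps^{\frac74+\frac3{4k}}\le\tfrac12\eps^{7/4}.
\]

\smallskip\noindent\emph{Step 2: the polynomials.}
By \eqref{eq:derivative}, $|\dot q_t|\le C\eps^2$. Since $\int_0^\infty\eps(t)^2\dd t=\eps_0$, we obtain $|q_t-q_\circ|\le C\eps_0$. The operator $k-x\cdot\nabla$ is diagonal on $\mathcal P$, with eigenvalues at least $1$. Hence, if $|\ell_t|=\eps^{7/4}$, then
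\[
 \frac{\mathrm d}{\mathrm dt}|\ell_t|\ge\eps^{7/4}-C\eps^2>0.
\]
As $\eps$ is decreasing, this proves (iii) for the second inequality in \eqref{eq:admissible}.

\smallskip\noindent\emph{Step 3: the system.}
Let $e_j$, $a_j$ and $c_j$ correspond to $q_t$. By \eqref{eq:derivative},
\[
 (\dot b_t)_i=-\alpha_i\,\dot q_t(e_i)=\alpha_i\int\psi(z)\,T_k(e_i,z)\,u_t(z)\dd z.
\]
By \eqref{eq:close}, replacing $u_t$ with $v[q_t,\tau_t]$ produces an error $O(\eps^{17/8})$. Where $v_j(z)>0$ and $\frac12\le|z|\le3$, we have $z=se_j+O(\eps^{1/2})$, so that
\[
 \psi(z)T_k(e_i,z)=\psi(se_j)\,|s|^{-k-3}\,T_k(e_i,e_j)+O(\eps^{1/2}).
\]
Using \eqref{eq:mass} and $\int_\R\psi(se_j)|s|^{-1}\dd s=2$, we find
\[
 (\dot b_t)_i=\sum_j\frac{\pi\,\alpha_i\,T_k(e_i,e_j)}{\alpha_j^2a_jc_j}\,m(b_t)_j+O\big(\eps\tau_t+\eps^{17/8}\big).
\]
By \eqref{eq:cj} and Proposition~\ref{prop:lines}, the coefficients in this sum are within $\delta_\circ/16+C\eps_0$ of $A_{ij}$. Since $\eps\le C_\circ|b_t|$, we obtain
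\[
 |\dot b_t-Am(b_t)|\le\big(\tfrac12\delta_\circ+Cr_0^2+C\eps_0^{1/8}\big)|b_t|^2\le\delta_\circ|b_t|^2 .
\]
This fixes $r_0$. Also, $|\bs_0|=\eps_0(1+o(1))$ by \eqref{eq:initial}. Thus Lemma~\ref{lem:ode}(i) applies. It makes the bounds on $|b_t|$ in \eqref{eq:bootstrap} strict, and it gives (iii) for the first inequality in \eqref{eq:admissible}.
\end{proof}

\subsection{The parameter $\omega$}

\begin{corollary}\label{cor:selection}
There is $\omega\in\mathcal D$ for which all times $t\ge0$ are admissible.
\end{corollary}

\begin{proof}
Suppose not. Then $t_*(\omega):=\inf\{t\ge0:t\text{ is not admissible}\}$ is finite for every $\omega\in\mathcal D$. We claim that it is continuous. Notice that $q_0\in\cN$ for all $\omega$.

If $0$ is not admissible, the same is true for nearby parameters, and $t_*=0$ for all of them. If $0$ is admissible, Proposition~\ref{prop:flow}(i) keeps $q_t$ in a compact subset of $\cN$ for $t\le t_*$. Thus $t_*$ is admissible, and one inequality in \eqref{eq:admissible} is an equality at $t_*$. By Proposition~\ref{prop:flow}(iii), this inequality fails just after $t_*$, and both inequalities are strict in $[0,t_*)$. Since $P_t$ is continuous in $(t,\omega)$, the first fact gives upper semicontinuity of $t_*$, and the second one gives lower semicontinuity.

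Therefore, the map
\[
 \mathcal G(\omega):=\big(\eps_0^{-1}\,\bu_{t_*},\ \eps_0^{-7/4}\,\ell_{t_*}\big)\in\R^6\times\mathcal P
\]
is continuous in $\mathcal D$. It does not vanish, because at time $t_*$ either $|\bu|\ge|\bs|>0$ or $|\ell|\ge\eps^{7/4}$. On $\partial\mathcal D$, \eqref{eq:initial} shows that $t_*=0$ and $\mathcal G(\omega)=\omega+o(1)$. This contradicts Brouwer's theorem.
\end{proof}

\section{There are infinitely many components}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:symbol}]
Let $\omega$ be given by Corollary~\ref{cor:selection}, so that Proposition~\ref{prop:flow} and Lemma~\ref{lem:ode} hold for all $t\ge0$. By Lemmas~\ref{lem:existence} and~\ref{lem:start}, $u=u[f]$ is a compactly supported solution of \eqref{eq:nonlocal} in $H^{3/2}$. Since $|\dot q_t|\le C\eps^2$ and $b_t\to0$, the polynomials $q_t$ converge to some $q_*\in\cN$ with $b(q_*)=0$. Thus $q_*\ge0$, and $q_*$ vanishes exactly on the eight lines $\R e_j(q_*)$.

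\smallskip\noindent\emph{Step 1: the blow-up.}
Since $\|\tilde u_t\|_{L^1}\to0$, \eqref{eq:local} gives the first part of \eqref{eq:blowup} in $B_4$, and then in $\R^2$ by scaling. Notice that $\tau_t/\eps\to0$. By \eqref{eq:close}, \eqref{eq:mass} and Lemma~\ref{lem:ode}(i), for large $t$ the integral of $u_t$ over $B_2\setminus B_1$ lies between $c/t^2$ and $C/t^2$. Summing over dyadic annuli gives the second part of \eqref{eq:blowup}.

\smallskip\noindent\emph{Step 2: away from the lines.}
Let $\cC_j(\rho):=\{x:\operatorname{dist}(x,\R e_j(q_*))<\rho|x|\}$. Fix $\rho>0$ so small that the cones $\cC_j(10\rho)$ are disjoint and that, for large $t$,
\begin{equation}\label{eq:cone}
 q_t(x)\ge-\alpha_j^{-1}(b_t)_j\,|x|^k\quad\text{in }\cC_j(10\rho).
\end{equation}
This is possible because $e_j(q_t)$ is the minimum point of $q_t$ on a fixed arc. Outside the cones $\cC_j(\rho/2)$ we have $q_t\ge c|x|^k$ for large $t$. We apply Lemma~\ref{lem:vanishing} to $\tilde u_t$, with $F=q_t+\tau_t|x|^{k+2}+g_t$, on discs of a small fixed radius. It gives $u_t=0$ in $(B_2\setminus B_1)\setminus\bigcup_j\cC_j(\rho)$ for all large $t$. That is, near the origin,
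\begin{equation}\label{eq:support}
 \{u>0\}\subset\bigcup_j\cC_j(\rho).
\end{equation}

\smallskip\noindent\emph{Step 3: along one line.}
Fix $j$. By Lemma~\ref{lem:ode}(ii), there is $\gamma>0$ such that each of the inequalities $(b_t)_j\le-\gamma\eps$ and $(b_t)_j\ge\gamma\eps$ holds for arbitrarily large $t$.

If $(b_t)_j\le-\gamma\eps$ and $t$ is large, then \eqref{eq:cone} gives $F\ge c\gamma\eps$ in $\cC_j(10\rho)\cap(B_3\setminus B_{1/2})$. On the other hand, $\|\tilde u_t\|_{L^1}\le C\eps^{7/4}$. By Lemma~\ref{lem:vanishing},
\[
 u_t=0\quad\text{in }\cC_j(2\rho)\cap(B_2\setminus B_1).
\]
If $(b_t)_j\ge\gamma\eps$ and $t$ is large, then \eqref{eq:close} and \eqref{eq:mass} give
\[
 \int_{\cC_j(2\rho)\cap(B_2\setminus B_1)}u_t\ge c\gamma^2\eps^2-C\eps^{17/8}>0.
\]
Hence there are radii $r_n\downarrow0$ such that $u$ vanishes near $\partial B_{r_n}\cap\cC_j(2\rho)$, but not identically in
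\[
 \Omega_n:=\cC_j(2\rho)\cap\big(B_{r_n}\setminus\overline{B_{r_{n+1}}}\big).
\]
By \eqref{eq:support}, $u$ vanishes in a neighbourhood of $\partial\Omega_n$ for large $n$. So each of these disjoint sets contains a connected component of $\{u>0\}$ and a connected component of $\partial\{u>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal E$ be the set in Lemma~\ref{lem:generic}. If $\sC\notin\mathcal E$, then Theorem~\ref{thm:symbol} applies to $a_\sC$, and Lemma~\ref{lem:elastic} extends $u$ to a solution of \eqref{eq:signorini}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
Let $a(\xi):=|\xi|+((1+\delta)\xi_1^2+\xi_2^2)^{1/2}$. The function $a(\zeta,1)$ has two pairs of complex singularities, whereas an exceptional symbol has only one. Let $u$ and $f$ be given by Theorem~\ref{thm:symbol}. Extend $u$ to each half-space as a decaying solution of $\operatorname{div}(M_\delta\nabla w)=0$. In $\{y>0\}$, add the harmonic polynomial $W$ with $W=0$ and $-\partial_yW=f$ on $\{y=0\}$. The resulting function $w$ has trace $u$, and $-\operatorname{div}(M_\delta\nabla w)$ is the measure with density $Lu+f$ on $\{y=0\}$. By \eqref{eq:nonlocal} and convexity, $w$ is a local minimizer.
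\end{proof}

\appendix

\section{The contact symbol of an elastic material}\label{app:elastic}

We recall the impedance matrix; see \cite{Tin96}. For $\xi\ne0$, consider the solutions of $\operatorname{div}\sigma=0$ of the form $U=e^{\ii\xi\cdot x}V(y)$. Writing $V=e^{\ii\lambda y}V_0$, the characteristic polynomial in $\lambda$ is real, of degree six, and has no real roots. So the solutions that decay as $y\to\infty$ form a space of dimension three.

For such a solution, the pairing of the traction $-(\sigma_{i3})_i$ at $y=0$ with $\overline{V(0)}$ is the integral in $y$ of the elastic energy density. It is positive unless $U$ is a rigid motion, that is, unless $U=0$. Hence $V(0)$ determines the solution, and the traction has amplitude $Z(\xi)V(0)$ for a Hermitian, positive definite matrix $Z(\xi)$.

The matrix $Z$ is $1$-homogeneous, and $Z(-\xi)=\overline{Z(\xi)}$. It is real analytic and semialgebraic in $(\xi,\sC)$, because so is the stable subspace of the associated first order system. Therefore
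\[
 a_\sC(\xi):=\frac1{(Z(\xi)^{-1})_{33}}
\]
is a contact symbol, and it is real analytic in $(\xi,\sC)$.

\begin{lemma}\label{lem:elastic}
Let $f$ be a polynomial, and let $u\in H^{3/2}(\R^2)$ be a compactly supported solution of \eqref{eq:nonlocal} with $a=a_\sC$. Then there is a solution $U$ of \eqref{eq:signorini} with $U_3=u$ and $-\sigma_{33}=Lu+f$ on $\{y=0\}$.
\end{lemma}

\begin{proof}
Let $U^0$ be the superposition of decaying solutions with $\hat U^0(\xi,0)=a_\sC\,\hat u\,Z^{-1}(0,0,1)^T$. Then $\nabla U^0\in H^1(\{y>0\})$. On $\{y=0\}$ we have $U^0_3=u$, and the traction is $(0,0,Lu)$. Let $W$ solve $\operatorname{div}\sigma=0$, with $W=0$ and traction $(0,0,f)$ on $\{y=0\}$. The Cauchy--Kovalevskaya recursion terminates, so $W$ is a polynomial. We take $U:=U^0+W$.
\end{proof}

\begin{lemma}\label{lem:generic}
The tensors $\sC$ for which $a_\sC$ is exceptional are contained in a proper real analytic subset $\mathcal E$ of the space of elasticity tensors.
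\end{lemma}

\begin{proof}
If $a_\sC$ is exceptional, then the eight functions $a_\sC^2\,\xi^\alpha$, $|\alpha|=2$, and $\xi^\beta$, $|\beta|=4$, are linearly dependent. Let $\mathcal E$ be the zero set of their Gram determinant in $L^2(\partial B_1)$, which is real analytic in $\sC$. For $\sC\in\mathcal E$, the function $a_\sC^2$ is rational. Since the space of tensors is connected, it is enough to find one tensor for which $a_\sC^2$ is not rational.

For $\nu>2$, consider the cubic material
\[
 \sigma_{ii}=\nu\,\partial_iU_i-\sum_{j\ne i}\partial_jU_j,\qquad\sigma_{ij}=\partial_iU_j+\partial_jU_i\quad(i\ne j).
\]
Its tensor is positive definite, and the equations decouple into $\Delta U_i+(\nu-1)\partial_i^2U_i=0$. Thus $V_i$ is a multiple of $e^{-\lambda_iy}$, where
\[
 \lambda_1=(\nu\xi_1^2+\xi_2^2)^{1/2},\qquad\lambda_2=(\xi_1^2+\nu\xi_2^2)^{1/2},\qquad\lambda_3=|\xi|/\sqrt\nu .
\]
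The conditions $\sigma_{13}=\sigma_{23}=0$ give $V_j(0)=\ii\xi_jV_3(0)/\lambda_j$ for $j=1,2$. Computing $-\sigma_{33}$,
\[
 a_\sC(\xi)=\sqrt\nu\,|\xi|-\frac{\xi_1^2}{(\nu\xi_1^2+\xi_2^2)^{1/2}}-\frac{\xi_2^2}{(\xi_1^2+\nu\xi_2^2)^{1/2}} .
\]
Continuing $a_\sC(\zeta,1)$ around $\zeta=\ii$ changes the sign of the first term only. Hence $a_\sC^2$ is not rational.
\end{proof}

\end{document}
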